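\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\DIV}{\nabla{\cdot}}
\newcommand{\SCAL}{{\cdot}}
\newcommand{\diff}{\mathrm d}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\bef}{\boldsymbol f}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\be}{\boldsymbol e}
\newcommand{\G}{\mathbb G}
\newcommand{\calD}{\mathcal D}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}

\begin{document}

\title{A short proof of the entropy inequalities for the\\
Guermond--Popov regularization of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

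\begin{abstract}
This paper gives a short proof of the theorem of Guermond and Popov
on the viscous regularizations of the Euler equations that are
compatible with all the generalized entropies. Both directions follow
from one identity, which expresses the entropy production in terms of
the gradients of the specific entropy and of the pressure. The identity
also shows that the necessity part of the theorem requires two
provisos, and it gives the exact compatibility condition without them.
\end{abstract}

\section{Introduction}
A viscous regularization of the compressible Euler equations is a sound
basis for a numerical method only if it respects the entropy structure
of the inviscid system. This structure consists of a whole family of
entropies $\rho f(s)$, identified by Harten \cite{Harten} for polytropic
gases and by Harten, Lax, Levermore and Morokoff \cite{HLLM} for general
equations of state. Tadmor \cite{Tadmor} used this family to obtain a
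minimum principle for the specific entropy $s$. Guermond and Popov
\cite{GP} introduced regularizations with a mass diffusivity $a$ and an
entropy diffusivity $d$. Their main theorem \cite[Thm~4.1]{GP} states
that all the generalized entropy inequalities hold if and only if $a=d$.
Its proof expands the entropy production in the gradients of the density
and of the internal energy, and it determines the sign of the resulting
matrices by a series of determinant identities. Dao and Nazarov
\cite{DN} and Dao, Lundgren and Nazarov \cite{DLN} follow the same route
to extend the sufficiency part to magnetohydrodynamics. It is natural to
ask whether the condition $a=d$ can be seen directly. We show that it
can: in terms of $\nabla s$ and $\nabla p$, the only part of the
production without a sign is a multiple of
$(d-a)\,p_e\nabla s\SCAL\nabla p$.

We prove sufficiency in full generality. Necessity, read literally, is
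false for some equations of state. The argument in \cite{GP} tacitly
uses that $p_e\ne0$, and it employs entropies that in general are
admissible only near a given state. We prove necessity with these two
provisos, show that neither can be dropped, and give the condition that
replaces $a=d$ without them. Both provisos are superfluous for
polytropic gases.

The setting and one classical thermodynamic lemma are presented in
\S\ref{Sec:setting}. The entropy identity is derived in
\S\ref{Sec:balance}. The main result, Theorem~\ref{Thm:main}, is proved
in \S\ref{Sec:entropy}, where the counterexamples are also given. We
compare the argument with the earlier ones in \S\ref{Sec:discussion}.
Appendix~\ref{Sec:appendix} deals with two matters of regularity and
existence that are not part of the proof in \cite{GP}. No result of the
cited works is used in the proofs. Numbered references to \cite{GP} are
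to the arXiv version of December 2012.

\section{The regularized Euler equations}\label{Sec:setting}
This section fixes the hypotheses, which are those of \cite{GP}, and
introduces the variables in which we compute.

\subsection{Statement of the problem}
Let $\rho$, $\bmm=\rho\bu$ and $E=\rho e+\frac12\rho|\bu|^2$ be the
density, the momentum and the total energy of a fluid in $\R^n$, and let
$\tau:=\rho^{-1}$. The state $(\rho,e)$ ranges over
$\calD:=(0,\infty)^2$; any connected open set on which $\rho>0$ would do
as well. The specific entropy $s$ is a smooth function on $\calD$. We
assume that $s_e>0$ and that the Hessian of $s$ with respect to
$(\tau,e)$ is negative definite. The temperature $T=s_e^{-1}$, the
pressure $p$ and the enthalpy $H:=e+p\tau$ satisfy the Gibbs relation,
which we use in three equivalent forms:
\begin{equation}\label{Gibbs}
T\diff s=\diff e+p\,\diff\tau,\qquad
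\diff H=T\diff s+\tau\,\diff p,\qquad
\rho T\diff s=\diff(\rho e)-H\diff\rho .
\end{equation}
The pressure may have either sign, and $p_e$ denotes its derivative with
respect to $e$ at fixed $\rho$.

The regularized system is
\begin{align}
&\partial_t\rho+\DIV\bmm=\DIV\bef,\label{mass}\\
&\partial_t\bmm+\DIV(\bu\otimes\bmm)+\nabla p
  =\DIV(\G+\bef\otimes\bu),\label{momentum}\\
&\partial_tE+\DIV(\bu(E+p))
  =\DIV(\bl+\tfrac12|\bu|^2\bef+\G\SCAL\bu),\label{energy}
\end{align}
with the conventions $(\DIV\G)_j=\partial_iG_{ij}$,
$(\G\SCAL\bu)_i=G_{ij}u_j$ and $\G{:}\nabla\bu=G_{ij}\partial_iu_j$.
The fluxes satisfy
\begin{equation}\label{fluxes}
\bef=a\nabla\rho,\qquad \bl=H\bef+d\rho T\nabla s,\qquad
\G{:}\nabla\bu\ge0,
\end{equation}
where $a\ge0$ and $d\ge0$ are smooth functions of the state. In
\cite{GP} the coefficient $H$ is written $s_e^{-1}(es_e-\rho s_\rho)$,
and the stress $\G$ is a function of the symmetric gradient of $\bu$.
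Only the sign condition on $\G$ matters here.

Solutions are considered on open subsets of space-time, and they are
smooth unless stated otherwise. Weak solutions are defined and treated
in \S\ref{Sec:weak}. For the necessity statements, and only for these,
we keep the standing assumption of \cite{GP} that smooth initial data
give rise to a smooth solution, at least locally. This assumption is
removed in \S\ref{Sec:steady} for Newtonian stresses and $a,d>0$.

\subsection{Entropy and pressure as state variables}
The specific heat at constant pressure and the speed of sound are
defined by $c_p:=T\partial_Ts(T,p)$ and $c^2:=\partial_\rho p(\rho,s)$.
The next lemma and its proof belong to the classical theory of
thermodynamic stability and fluctuations; see Landau and Lifshitz
\cite[\S\S21, 112]{LL}.

\begin{lemma}\label{Lem:thermo}
The pair $(s,p)$ is a local system of coordinates on $\calD$, the
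quantities $c_p$ and $c^2$ are positive, and
\begin{equation}\label{dT_dtau}
\diff T=\frac{T}{c_p}\diff s+\beta\,\diff p,\qquad
\diff\tau=\beta\,\diff s-\frac{\diff p}{\rho^2c^2},\qquad
\text{where }\ \beta=\frac{Tp_e}{\rho^2c^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let a dot denote the derivative along a nonzero vector of the
$(\tau,e)$-plane. The gradient of $s$ in this plane is $(p/T,1/T)$, so
the hypothesis on the Hessian reads
\[
0>(p/T)^{\displaystyle\cdot}\,\dot\tau+(1/T)^{\displaystyle\cdot}\,\dot e
=T^{-1}(\dot p\,\dot\tau-\dot T\dot s).
\]
Hence $\dot s$ and $\dot p$ cannot both vanish, and $(s,p)$ are local
coordinates. Taking $\dot p=0$ and then $\dot s=0$ shows that
$\partial_sT>0$ and $\partial_p\tau<0$ in these coordinates. By
definition, these two derivatives are $T/c_p$ and $-(\rho c)^{-2}$.
Since $\diff H=T\diff s+\tau\diff p$ is exact, $\partial_pT$ and
$\partial_s\tau$ have a common value $\beta$. Finally, $\diff\tau=0$
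gives $\diff p=\beta\rho^2c^2\diff s$ and $\diff e=T\diff s$, whence
$p_e=\beta\rho^2c^2/T$.
\end{proof}

\section{Entropy balance}\label{Sec:balance}
We now compute the production of $\rho f(s)$ for arbitrary $a$, $d$ and
$f$.

\subsection{The entropy identity}
For a function $f$ of class $C^2$, we set
\[
\calP_f:=\partial_t(\rho f(s))
+\DIV\big(\bu\rho f(s)-d\rho\nabla f(s)-af(s)\nabla\rho\big).
\]

\begin{lemma}\label{Lem:identity}
Every solution of \eqref{mass}--\eqref{fluxes} satisfies
\begin{equation}\label{identity}
\calP_f=d\rho\Big(\frac{f'}{c_p}-f''\Big)|\nabla s|^2
+\frac{f'}{\rho c^2}\Big((d-a)p_e\nabla s\SCAL\nabla p
+\frac aT|\nabla p|^2\Big)+\frac{f'}{T}\G{:}\nabla\bu .
\end{equation}
\end{lemma}
\begin{proof}
Let $D_t:=\partial_t+\bu\SCAL\nabla$. We form the usual combination
$\eqref{energy}-\bu\SCAL\eqref{momentum}+\frac12|\bu|^2\eqref{mass}$.
The terms containing $\bef$ explicitly cancel, because
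$\bu\SCAL\DIV(\bef\otimes\bu)-\frac12|\bu|^2\DIV\bef
=\DIV(\frac12|\bu|^2\bef)$. The result and the mass equation read
\[
D_t(\rho e)+\rho H\DIV\bu=\DIV\bl+\G{:}\nabla\bu,\qquad
D_t\rho+\rho\DIV\bu=\DIV\bef .
\]
We subtract $H$ times the second equation from the first. By
\eqref{Gibbs} and the definition of $\bl$,
\[
\rho TD_ts=\DIV(d\rho T\nabla s)+\bef\SCAL\nabla H+\G{:}\nabla\bu .
\]
Since $\nabla H=T\nabla s+\tau\nabla p$ and $\tau\bef=-a\rho\nabla\tau$,
division by $T$ gives
\begin{equation}\label{s_equation}
\rho D_ts-\bef\SCAL\nabla s-\DIV(d\rho\nabla s)
=\frac\rho T\big(d\nabla T\SCAL\nabla s-a\nabla\tau\SCAL\nabla p\big)
+\frac1T\G{:}\nabla\bu .
\end{equation}
Owing to \eqref{dT_dtau},
\[
d\nabla T\SCAL\nabla s-a\nabla\tau\SCAL\nabla p
=\frac{dT}{c_p}|\nabla s|^2+(d-a)\beta\nabla s\SCAL\nabla p
+\frac{a}{\rho^2c^2}|\nabla p|^2 .
\]
Now multiply \eqref{s_equation} by $f'(s)$ and add $f(s)$ times
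\eqref{mass}. The left-hand side becomes
$\calP_f+d\rho f''|\nabla s|^2$, and \eqref{identity} follows from the
value of $\beta$.
\end{proof}

\subsection{Minimum entropy principle}
The minimum principle of \cite[Thm~3.4]{GP} is not needed below, but it
comes out of the same computation for all $a,d\ge0$.

\begin{theorem}[Minimum entropy principle]\label{Thm:min}
Consider a smooth solution on $\R^n\times[0,t_1]$ such that $s$ tends to
a constant $s_\infty$ as $|\bx|\to\infty$, uniformly in $t$. Then
$s\ge\inf s(\cdot,0)$.
\end{theorem}
\begin{proof}
Otherwise, for small $\epsilon>0$, the function $s+\epsilon t$ takes a
value below $\inf s(\cdot,0)\le s_\infty$. It then attains its minimum
at a point with $t>0$, where $\nabla s=0$, $\Delta s\ge0$ and
$\partial_ts\le-\epsilon$. At this point the left-hand side of
\eqref{s_equation} is $\rho\partial_ts-d\rho\Delta s<0$, whereas the
right-hand side is
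$T^{-1}\big(a\rho^{-1}c^{-2}|\nabla p|^2+\G{:}\nabla\bu\big)\ge0$.
\end{proof}

\section{Entropy inequalities}\label{Sec:entropy}
In this section we read off from \eqref{identity} the conditions under
which $\calP_f\ge0$.

\subsection{Generalized entropies}
Let $\calO\subset\calD$ be open. Following \cite{HLLM}, we say that
$\rho f(s)$ is a \emph{generalized entropy on $\calO$} if $f$ is of
class $C^2$ and
\begin{equation}\label{admissible}
f'(s)>0,\qquad c_p^{-1}f'(s)-f''(s)>0\qquad\text{at all states in }\calO .
\end{equation}

\begin{theorem}[Entropy inequalities]\label{Thm:main}
\
\begin{enumerate}
\item[\rm(i)] Assume that $a=d$. Let $\calO\subset\calD$ be open, for
instance $\calO=\calD$. Every smooth or weak solution of
\eqref{mass}--\eqref{fluxes} with states in $\calO$ satisfies
\begin{equation}\label{inequality}
\partial_t(\rho f(s))
+\DIV\big(\bu\rho f(s)-d\rho\nabla f(s)-af(s)\nabla\rho\big)\ge0
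\end{equation}
for all the generalized entropies on $\calO$.
\item[\rm(ii)] Assume that $a\ne d$ at a state where $p_e\ne0$. Then
there are a neighborhood $\calO$ of this state, a generalized entropy on
$\calO$ and a smooth solution with states in $\calO$ for which
\eqref{inequality} fails. One can take $\calO=\calD$ if $c_p$ is a
function of $s$ alone.
\end{enumerate}
In particular, if the states where $p_e\ne0$ are dense in $\calD$, all
the inequalities in {\rm(i)} hold if and only if $a=d$.
\end{theorem}
\begin{proof}
(i) If $a=d$, the term in $\nabla s\SCAL\nabla p$ disappears from
\eqref{identity} and the three other terms are nonnegative. The identity
remains valid for weak solutions by \S\ref{Sec:weak}.

(ii) Let $c_p^*$ be the value of $c_p$ at the given state, let
$\epsilon>0$, and choose $f$ such that
$f'(s)=\exp((1/c_p^*-\epsilon)s)$. By continuity of $c_p$,
\eqref{admissible} holds near this state. If $c_p$ depends only on $s$,
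take instead $f'=\exp\int(1/c_p-\epsilon)\,\diff s$; then
\eqref{admissible} holds on $\calD$. Let $\be_1$ be the first coordinate
vector and let $y\in\R$. Since $(s,p)$ are local coordinates, we can
choose smooth initial data that take the given state at the origin,
with $\nabla\bu=0$, $\nabla s=\be_1$ and $\nabla p=y\be_1$ there. At
this point \eqref{identity} reads
\[
\frac{\calP_f}{f'}=\epsilon d\rho
+\frac1{\rho c^2}\Big((d-a)p_e\,y+\frac aT\,y^2\Big).
\]
Since $(d-a)p_e\ne0$, the bracket is negative for some small $y$. Fix
this $y$ and take $\epsilon$ small. Then $\calP_f<0$ at the origin at
$t=0$, hence also at nearby points and times.

The last assertion follows from the continuity of $a-d$.
\end{proof}

\begin{remark}
Part (ii) is what the necessity argument of \cite{GP} establishes. The
determinant that is shown there to be negative has the factor $p_e^2$.
The function $f$ is obtained there from a differential equation at a
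frozen density, so \eqref{admissible} is guaranteed only near the given
state.
\end{remark}

The identity also settles the cases that Theorem~\ref{Thm:main} leaves
open.

\begin{corollary}\label{Cor:sharp}
Let $\rho f(s)$ be a generalized entropy on $\calO$. Then
\eqref{inequality} holds for all solutions with states in $\calO$ if and
only if
\begin{equation}\label{sharp}
(a-d)^2\,Tp_e^2\le4ad\rho^2c^2\big(c_p^{-1}-f''/f'\big)
\qquad\text{on }\calO .
\end{equation}
Consequently, \eqref{inequality} holds for all solutions and all the
generalized entropies on $\calD$ if and only if
\begin{equation}\label{sharp_global}
(a-d)^2\,Tp_e^2\le4ad\rho^2c^2\big(c_p^{-1}-\kappa(s)\big)
\qquad\text{on }\calD,
\end{equation}
where $\kappa(s)$ is the supremum of $f''(s)/f'(s)$ over these
entropies.
\end{corollary}
\begin{proof}
The coefficients of $|\nabla s|^2$ and $|\nabla p|^2$ in
\eqref{identity} are nonnegative, and \eqref{sharp} says that the
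quadratic form in $(\nabla s,\nabla p)$ has a nonpositive discriminant.
If \eqref{sharp} fails at some state, this form is negative for some
gradients parallel to $\be_1$. We prescribe these gradients and
$\nabla\bu=0$ at a point, as above. Taking the supremum over $f$ gives
\eqref{sharp_global}.
\end{proof}

\begin{remark}
Let $k(s)$ be the infimum of $c_p^{-1}$ over the states with entropy
$s$. Then $0\le\kappa\le k$. If $k$ is continuous, then $\kappa=k$,
because $f'=\exp\int(k-\epsilon)\,\diff s$ defines a generalized entropy
on $\calD$ for every $\epsilon>0$.
\end{remark}

\subsection{Ideal gas}
For the polytropic gas $s=\log(e^{1/(\gamma-1)}\tau)$ with $\gamma>1$,
the specific heat $c_p=\gamma/(\gamma-1)$ is constant and
$p_e=(\gamma-1)\rho>0$. Theorem~\ref{Thm:main} thus applies with
$\calO=\calD$, and the equivalence holds exactly as stated in \cite{GP}.
For the physical entropy $f(s)=s$, we use $c^2=\gamma T$ to reduce
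\eqref{sharp} to $(\gamma-1)(a-d)^2\le4ad$. When $d>0$, this means
\[
\tfrac{2}{\gamma-1}(1-\sqrt\gamma)\le\frac ad-1
\le\tfrac{2}{\gamma-1}(1+\sqrt\gamma).
\]
This agrees with \cite[Lemma~3.3]{GP}. In \cite[\S4.2]{GP} the same
endpoints are given for $1-a/d$, which is a slip of sign.

\subsection{Two counterexamples}\label{Sec:counter}
Both of the following equations of state satisfy the hypotheses of
\S\ref{Sec:setting} on $\calD=(0,\infty)^2$. In both cases
\eqref{inequality} holds for all the generalized entropies on $\calD$
with some $a\ne d$.

First, let $s=\log(e+\sqrt\tau)$. Then $T=e+\sqrt\tau$ and
$p=1/(2\sqrt\tau)$, so that $p_e=0$ everywhere. Condition \eqref{sharp}
holds for all $a,d\ge0$. Hence the proviso on $p_e$ cannot be dropped.

Second, consider the ideal gas with variable specific heat defined by
\[
s=\log\tau+\log T+T,\qquad e=T+\tfrac12T^2,\qquad p=\rho T .
\]
Here $p_e=\rho/(1+T)>0$, $c_p=2+T$ and $c^2=T(2+T)/(1+T)$. Every
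isentrope contains states of arbitrarily high temperature, so
$\kappa=k=0$. Condition \eqref{sharp_global} becomes
\[
(a-d)^2\le4ad(1+T),
\]
which holds, for example, with $a=2d>0$. Hence one cannot always take
$\calO=\calD$ in Theorem~\ref{Thm:main}(ii).

\section{Discussion}\label{Sec:discussion}
We close by indicating what is borrowed and which computations are
avoided.

\subsection{Comparison with earlier proofs}
The combination of the balance laws that opens the proof of
Lemma~\ref{Lem:identity} is the standard one, and it appears in
\cite[Lemma~3.2]{GP}. The idea of proving necessity with entropies that
nearly saturate \eqref{admissible}, tested on data with prescribed
gradients, is also due to \cite{GP}. The difference is that we never
expand the production in $(\nabla\rho,\nabla e)$. We keep the
combination $d\nabla T\SCAL\nabla s-a\nabla\tau\SCAL\nabla p$ intact,
and the Maxwell relation $\partial_pT=\partial_s\tau$ then shows that
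its cross term is proportional to $d-a$.

This replaces the block matrix computations in Lemma~3.3 and
Theorem~4.1 of \cite{GP}, together with the three lemmas in the appendix
of that paper. For instance, the matrix $\mathbb H_2$ is proved there to
be singular and negative semi-definite by means of determinant
identities and of the inequality $c_pT_e>1$. It represents, up to a
negative factor, the quadratic form in \eqref{identity} for $a=d>0$ and
$f''=f'/c_p$. That form is a positive multiple of $|\nabla p|^2$.

When the diffusion acts equally on all the conserved variables, the
entropy inequalities can also be deduced from the convexity of
$-\rho f(s)$; see for example Sv\"ard \cite{Svard}. For a general
equation of state, that argument moves the work into the convexity
theorem of \cite{HLLM}, and it says nothing about $a\ne d$. We do not
use that theorem.

\subsection{Conclusions}
The entropy properties of \eqref{mass}--\eqref{fluxes} follow from the
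single identity \eqref{identity}. If $a=d$, the production is a sum of
nonnegative terms. If $(d-a)p_e\ne0$, the cross term must be controlled
by the term in $|\nabla s|^2$, and this is impossible when $f''/f'$ is
close to $c_p^{-1}$. Whether an entropy defined on the whole state space
can come that close depends on the variation of $c_p$ along isentropes,
and \eqref{sharp_global} gives the exact answer.

\appendix
\section{Complements on solutions}\label{Sec:appendix}
This appendix extends \eqref{identity} to weak solutions and constructs
the solutions needed for necessity in the Newtonian case.

\subsection{Weak solutions}\label{Sec:weak}
The statement in \cite{GP} mentions weak solutions without defining
them, and the proof there is for smooth ones. We use the natural energy
class. Write the system as $\partial_tU+\DIV F(U)=\DIV V$, where
$U=(\rho,\bmm,E)$ and $V$ collects the viscous fluxes. A \emph{weak
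solution with states in $\calO$} is a distributional solution satisfying
\eqref{fluxes} almost everywhere and such that, locally in space-time,
$(\rho,e)$ stays in a compact subset of $\calO$, $\bu$ is bounded, and
$\nabla U$ and $\G$ are square integrable.

Let $\eta(U):=\rho f(s)$. The question being local, we may cut off
$\eta$ away from the range of $U$, so that $\eta\in C^2_c(\R^{n+2})$.
Mollify the system in space-time, multiply by $\eta'(U_\delta)$, where
$U_\delta$ is the mollification of $U$, and let $\delta\to0$. Along a
subsequence, $U_\delta\to U$ boundedly almost everywhere, while the
mollifications of $\nabla U$, $\DIV F(U)$ and $V$ converge in
$L^2_{\rm loc}$. Hence, in the sense of distributions,
\begin{equation}\label{weak}
\partial_t\eta(U)-\DIV(\eta'(U)V)
=-\eta'(U)\DIV F(U)-\nabla\eta'(U){:}V .
\end{equation}
By \eqref{Gibbs},
$\eta'(U)=\big(f+\frac{f'}T(\frac12|\bu|^2-H),-\frac{f'}T\bu,\frac{f'}T\big)$.
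Together with \eqref{fluxes}, this gives
$\eta'(U)V=af(s)\nabla\rho+d\rho\nabla f(s)$.

Let $R$ be the right-hand side of \eqref{identity}. The proof of
Lemma~\ref{Lem:identity} consists of adding the three equations with the
multipliers $\eta'(U)$. It therefore shows that
$\eta'(U)(\partial_tU+\DIV F(U)-\DIV V)=\calP_f-R$ for arbitrary smooth
fields $U$ and $\G$, that is,
\[
\eta'(U)\DIV F(U)+\nabla\eta'(U){:}V=\DIV(\bu\,\eta(U))-R .
\]
This is an algebraic identity in $(U,\nabla U,\G)$, so it holds almost
everywhere for weak solutions. Inserting it into \eqref{weak} gives
$\calP_f=R$ in the sense of distributions.

\begin{remark}
Theorem~\ref{Thm:main}(i) remains true if $f$ is merely twice
differentiable, as is allowed in \cite{GP}. Apply \eqref{identity} to
the $C^2$ function $f_\delta(s):=\delta^{-1}\int_s^{s+\delta}f$. We have
$f_\delta'>0$ and $f_\delta''(s)=f''(\xi)$ for some
$\xi\in(s,s+\delta)$. Using \eqref{admissible} at the state with the
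same density and with entropy $\xi$, we obtain
$f_\delta''\le f_\delta'/c_p+o(1)$, uniformly on compact subsets of
$\calO$. Since $f_\delta\to f$ in $C^1_{\rm loc}$, \eqref{inequality}
follows in the limit.
\end{remark}

\subsection{Solutions with prescribed gradients}\label{Sec:steady}
The necessity proofs only require a solution that, at one point, takes a
given state, has $\nabla\bu=0$, and has prescribed gradients of $s$ and
$p$ parallel to $\be_1$. Assume that $a,d>0$ at this state and that
$\G=\mu(\nabla\bu+\nabla\bu^{\mathsf T})+\lambda(\DIV\bu)\mathbb I$,
where $\mu$ and $\lambda$ are smooth functions of the state and
$\nu:=2\mu+\lambda>0$. Let $p^*$ be the pressure of the given state and
let $q\in\R$. Using $(\rho,s)$ as state variables, solve near $x_1=0$
the ordinary differential equations
\[
a\rho'=\rho w,\qquad \nu w'=p-p^*,\qquad d\rho Ts'=q-w(p-p^*),
\]
starting from the given state. With $\bu=w(x_1)\be_1$, the total fluxes
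of mass, momentum and energy in the direction $\be_1$ are the constants
$0$, $p^*\be_1$ and $-q$. We thus have a steady solution of
\eqref{mass}--\eqref{fluxes}, and $w'(0)=0$. The free parameters $w(0)$
and $q$ give arbitrary values to $\rho'(0)$ and $s'(0)$, and therefore,
by \eqref{dT_dtau}, to $s'(0)$ and $p'(0)$.

\end{document}
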